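\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\Large Lie group classification of geometries of maximal mobility in dimensions $n\geq 4$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
{\bf Abstract}
\end{center}
\begin{quotation}
For every $n\geq4$ we give the local classification of nondegenerate two-point functions on an $n$-dimensional manifold whose algebra of motions has the largest possible dimension $n(n+1)/2$. This is the problem of Helmholtz and Lie without additional mobility axioms. It is also the classification problem for the phenomenologically symmetric geometries of Kulakov and Mikhailichenko, in which the mutual distances of $n+2$ points satisfy a relation. There are exactly $2n+3$ real geometries and four complex ones: the flat spaces, the spaces of constant nonzero curvature, the null cones, and one geometry of symplectic type. The continuous families that exist in dimensions two and three have no analogues in higher dimensions.
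\end{quotation}

\section{Introduction}

One of the main applications that Sophus Lie gave of his theory of transformation groups concerns the foundations of geometry. Helmholtz~\cite{Helmholtz} had proposed to derive geometry from the existence of a distance and from the mobility of rigid bodies, which in $n$ dimensions have $n(n+1)/2$ degrees of freedom. Lie turned this into a classification problem: find all local groups for which two points have exactly one invariant, while larger sets of points have no further invariants. He solved it for $n=3$ \cite[Ch.~20]{LieEngel}; see~\cite{Merker} for a translation and commentary. The plane case was considered by Poincar\'e~\cite{Poincare}. For general $n$ Lie characterized the Euclidean and non-Euclidean motions by means of additional axioms. The later topological solutions of the space problem, surveyed in~\cite{Freudenthal}, also rest on additional hypotheses.

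Kowalewski~\cite{Kowalewski} carried Lie's analysis to four and five variables, and Blichfeldt~\cite{Blichfeldt} approached the distance function through the relations among mutual distances. We know these two papers only at second hand and claim no priority for the particular cases they cover.

The question returned in Kulakov's theory of physical structures~\cite{Kulakov}. There a geometry is called {\it phenomenologically symmetric} if the mutual distances of any $n+2$ points satisfy a relation, such as the Cayley--Menger relation of Euclidean space. Mikhailichenko~\cite{Mikh84} proved that this is equivalent to the existence of a local group of motions of dimension $n(n+1)/2$. For this reason such geometries are also called {\it geometries of maximal mobility}. They were classified for $n\leq2$ by Mikhailichenko and for $n=3$ by Lev; see the monograph~\cite{MikhBook}.

More recent work in higher dimensions uses the embedding method~\cite{Kyrov18,Kyrov19,Kyrov22}. It finds the geometries whose distance has the special form $\chi(g(x,y),t,t')$, where $g$ is the distance of a known geometry of one dimension less and $t,t'$ are the extra coordinates of the two points. It does not exclude geometries of any other form. The absence of a complete classification is recorded, for instance, in~\cite{Kyrov19,Kyrov21}.

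The present article gives the complete classification for all $n\geq4$. We assume neither a special form of the distance, nor its symmetry, positivity or regularity on the diagonal. All geometries in the final list are known examples. The new result is that there are no others.

Our starting point is the method of Dorodnitsyn, Kozlov, Meleshko and Winternitz~\cite{DKMW} for delay differential equations. They prolong a vector field to a second, delayed point and count invariants by the rank of the matrix $Z$ of prolonged coefficients. For three-dimensional algebras their delay relations are level sets of distances of plane geometries, among them the Lobachevsky plane. They apply the rank count to each entry in the list of Lie algebras of vector fields in the plane. No such list exists in general dimension, so we study the column space of $Z$ instead. The columns that belong to one point span an $n$-dimensional subspace, and the two-point invariant forces any two of these subspaces to meet.

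Complex algebraic families of pairwise incident subspaces were classified by Morin, for projective planes in~\cite{Morin30} and for the extremal case in all dimensions in~\cite{Morin42}; see \cite{OGrady} and \cite[Theorem~4]{Sierra}. Our families are only locally defined and analytic, and we need their real forms. We therefore prove directly the version of Morin's theorem that we use.

The plan is the following. Section~\ref{formulation} states the problem. Section~\ref{general} contains the rank count, and Section~\ref{families} treats the families of subspaces that it produces. The Lie algebras are classified in Section~\ref{classification} (Theorem~\ref{main1}) and the distance functions in Section~\ref{metric} (Theorem~\ref{main2}). Section~\ref{conclusions} contains concluding remarks. The resulting list is collected in Table~1 of the Appendix.

\section{Formulation of the problem}\label{formulation}

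Throughout the article
$$
N=\frac{n(n+1)}{2},\qquad \KK=\RR\ \mbox{ or }\ \CC .
$$
Let $f(x,y)$ be a function of two points of an $n$-dimensional manifold $M$, and let $d_1f$, $d_2f$ be its differentials with respect to the first and the second point. A vector field $X$ is a {\it motion} of $f$ if its prolongation to two points annihilates $f$:
\begin{equation}\label{invariance}
\mbox{\bf pr}X\,f=d_1f(x,y)\,X(x)+d_2f(x,y)\,X(y)=0 .
\end{equation}
If this holds for all $X$ in a space $\g$ of vector fields, $f$ is a {\it two-point invariant} of $\g$. We consider two forms of the problem.

\medskip

\noindent{\bf Lie algebras.} Let $M$ be a connected open subset of $\KK^n$ and $\g$ a Lie algebra of analytic vector fields on $M$. A two-point invariant may be defined on any open subset of $M\times M$. It is smooth if $\KK=\RR$ and holomorphic if $\KK=\CC$. We call it {\it nondegenerate} if
\begin{equation}\label{nondeg}
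d_2f(x_1,y),\ \dots,\ d_2f(x_n,y)\quad\mbox{form a basis of }T_y^*M
\end{equation}
for some points $x_1,\dots,x_n,y$. We call $\g$ {\it maximally mobile} if $\dim\g=N$ and $\g$ has a nondegenerate two-point invariant. Proposition~\ref{Lieform} shows that these are exactly the algebras of Lie's problem. The task is to list them up to local changes of coordinates.

\medskip

\noindent{\bf Metric functions.} Let $M$ be a smooth real manifold. A {\it metric function} is a smooth function $f$ on an open dense set $D\subset M\times M$ with the following property. For $(x_1,\dots,x_n,y)$ in an open dense subset of $M^{n+1}$, condition~(\ref{nondeg}) holds and the covectors $d_1f(y,x_i)$ also form a basis of $T^*_yM$.

We call $f$ {\it phenomenologically symmetric} if the differentials of the functions
\begin{equation}\label{distances}
f(x_i,x_j),\qquad 1\leq i<j\leq n+2,
\end{equation}
on $M^{n+2}$ are linearly dependent wherever they are all defined. This is the case if, near every configuration in a dense set, the values~(\ref{distances}) satisfy a relation $\Phi=0$ with $d\Phi\neq0$. The task is to list such functions up to local changes of coordinates and changes of scale $f\mapsto\psi(f)$, $\psi'\neq0$.

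\medskip

In the analytic setting, {\it generic} means outside the zero set of an analytic function that does not vanish identically. We write $\g_x=\{X\in\g: X(x)=0\}$ for the isotropy algebra.

We use the following classical fact of Lie theory. Near a point $x$ at which it is transitive, a finite-dimensional Lie algebra of smooth (or analytic) vector fields is smoothly (or analytically) equivalent to the action of $\g$ on the local homogeneous space of the pair $(\g,\g_x)$. Thus it is analytic in suitable coordinates and is determined by this pair.

\section{Prolongation to several points}\label{general}

\subsection{The matrix $Z$ and the bound on the dimension}

Let $\g$ be a finite-dimensional space of analytic vector fields on $M$ with basis $X_1,\dots,X_r$. Its prolongation to $k$ points is described by the $r\times kn$ matrix
$$
Z_k=\left(\begin{array}{ccc}
X_1(x_1)&\cdots&X_1(x_k)\\
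\vdots&&\vdots\\
X_r(x_1)&\cdots&X_r(x_k)
\end{array}\right).
$$
Let $r_k$ be its generic rank, with $r_0=0$. For large $k$ we have $r_k=\dim\g$. If $\g$ is a Lie algebra, there are $kn-r_k$ functionally independent invariants near a generic configuration of $k$ points.

A covector $\mu\in T_x^*M$ defines the linear function $X\mapsto\mu(X(x))$ on $\g$. These functions form a subspace
$$
L_x\subset\g^*,
$$
which is the annihilator of $\g_x$. The column space of $Z_k$ is $L_{x_1}+\dots+L_{x_k}$. We denote by $\gamma_k$ the generic dimension of
\begin{equation}\label{gamma}
(L_{x_1}\cap L_y)+\dots+(L_{x_k}\cap L_y),
\end{equation}
with $\gamma_0=0$.

\begin{lemma}\label{bound}
If $\g$ has a nondegenerate two-point invariant, then $\dim\g\leq N$. If $\dim\g=N$, then $\dim L_x=n$ for generic $x$, and the following hold.
\begin{itemize}
\item[\rm(I1)] For generic $x,y$ the intersection $L_x\cap L_y$ is a line $\ell(x,y)$.
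\item[\rm(I2)] For generic $x_0,\dots,x_n$ the $N$ lines $\ell(x_i,x_j)$, $i<j$, are linearly independent.
\end{itemize}
\end{lemma}

\begin{proof}
Put $m=r_1\leq n$. By~(\ref{invariance}), the image of $d_2f(x,y)$ in $\g^*$ lies in $L_x\cap L_y$. Condition~(\ref{nondeg}) is open, so $\gamma_k=m$ for $k\geq n$.

If $\gamma_{k+1}=\gamma_k$, then the space~(\ref{gamma}) contains $L_x\cap L_y$ for generic $x$, and the sequence $\gamma_j$ is constant for $j\geq k$. Hence $\gamma_k\geq\min(k,m)$, and
\begin{equation}\label{increments}
r_{k+1}-r_k\leq m-\gamma_k\leq m-\min(k,m).
\end{equation}
Summation over $k\geq0$ gives $\dim\g\leq m(m+1)/2\leq N$.

If $\dim\g=N$, then $m=n$ and all inequalities~(\ref{increments}) are equalities. The equality $\gamma_1=1$ is (I1). Since $\gamma_n=n$, each $L_{x_i}$ is spanned by the lines $\ell(x_i,x_j)$, $j\neq i$. Since $r_{n+1}=N$, the $N$ lines together span $\g^*$. This gives (I2).
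\end{proof}

We shall often use the following consequence of (I2).
\begin{itemize}
\item[(I3)] {\it For generic $x,x_1,\dots,x_n$ the space $L_x$ is the direct sum of the lines $\ell(x,x_i)$.}
\end{itemize}

\begin{proposition}\label{Lieform}
A finite-dimensional Lie algebra $\g$ of analytic vector fields is maximally mobile if and only if, near generic configurations, two points have exactly one independent invariant and all invariants of $k>2$ points are functions of the invariants of pairs.
\end{proposition}

\begin{proof}
Either condition implies $r_2=2n-1$, and hence $r_1=n$ and (I1). We may thus identify $T^*_xM$ with $L_x$ for generic $x$. At a generic configuration, the differentials of the $k$-point invariants form the kernel $\mathcal R_k$ of the summation map $\bigoplus L_{x_i}\to\g^*$. The invariant of the pair $(x_i,x_j)$ contributes the element with components $e$ and $-e$ in places $i$ and $j$, where $e$ spans $\ell(x_i,x_j)$.

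Suppose that these elements span $\mathcal R_k$ for every $k$. Then $kn-\dim\g\leq k\gamma_{k-1}$, so $\gamma_{k-1}=n$ for large $k$. Some $n$ of the lines $\ell(x_i,y)$ then span $L_y$, so $\gamma_n=n$ and the two-point invariant is nondegenerate. For $k=n+1$ we get $n(n+1)-\dim\g\leq N$, that is, $\dim\g\geq N$. Lemma~\ref{bound} gives equality.

Conversely, let $\g$ be maximally mobile. Equality in~(\ref{increments}) gives $\dim\mathcal R_{k+1}-\dim\mathcal R_k=\gamma_k$. The pairs that contain the last point contribute $\gamma_k$ elements independent modulo $\mathcal R_k$. By induction the pairs span every $\mathcal R_k$.
\end{proof}

\subsection{Dependence of $L_x$ on the point}

\begin{lemma}\label{rank}
For a maximally mobile algebra, the map $x\mapsto L_x$ has generic rank at least $n-1$.
\end{lemma}

\begin{proof}
Let $\g$ be transitive at $x$. Take a curve $x(\tau)$ through $x$ with velocity $w$ and a curve $X_\tau\in\g_{x(\tau)}$. Differentiation of $X_\tau(x(\tau))=0$ gives $\dot X_0(x)=-DX_0(x)w$. So $w$ is in the kernel of the differential of our map exactly when it is annihilated by the linear parts of all fields in $\g_x$. Such a vector is fixed by the local isotropy group. The local group therefore spreads it to a vector field near $x$ that commutes with $\g$.

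Suppose that the kernel has dimension at least two. We obtain two pointwise independent fields $Y,Y'$ commuting with $\g$. Near a generic pair of points in their domain choose an analytic two-point invariant $I$ with $dI\neq0$. Every invariant there is a function of $I$.

Let the subscripts $1,2$ indicate the point on which a field acts. Each of $d_1I(x,y)$ and $d_2I(x,y)$ spans $\ell(x,y)$. By (I3), a field without zeros cannot annihilate $I$ identically when it acts on one point only.

The functions $Y_1I$, $Y_1'I$, $Y_2I$ are invariants, so
$$
Y_1I=\varphi(I),\qquad Y'_1I=\chi(I),\qquad Y_2I=\psi(I),\qquad \psi\not\equiv0 .
$$
The relations $[Y_1,Y_2]=[Y'_1,Y_2]=0$ give $\varphi\psi'=\psi\varphi'$ and $\chi\psi'=\psi\chi'$. Thus $\varphi$ and $\chi$ are constant multiples of $\psi$. A nontrivial constant combination of $Y_1$ and $Y_1'$ then annihilates $I$, a contradiction.
\end{proof}

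\section{Families of pairwise incident subspaces}\label{families}

No Lie algebra is involved in this section. We prove the following local analytic version of Morin's theorem~\cite{Morin42}, valid over both fields.

\begin{theorem}\label{incident}
Let $n\geq4$ and let $V$ be a vector space of dimension $N$ over $\KK$. Let $x\mapsto L_x$ be an analytic map from $M$ to the Grassmannian of $n$-dimensional subspaces of $V$. Assume that it satisfies {\rm(I1)} and {\rm(I2)} and has generic rank at least $3$. Then every nonempty open subset of $M$ contains a nonempty open set $O$ on which one of the following holds, with an analytic map $\xi:O\to W\setminus\{0\}$:
\begin{itemize}
\item[\rm(a)] $V\cong\Lambda^2W$, \ $\dim W=n+1$, \ $L_x=\xi(x)\wedge W$;
\item[\rm(b)] $V\cong S^2W$, \ $\dim W=n$, \ $L_x=\xi(x)\cdot W$.
\end{itemize}
\end{theorem}

The proof occupies the rest of the section. We replace $M$ by a small ball on which $L_x$ has an analytic basis.

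\subsection{Coordinates on the family}

Take generic points $x,x_0,\dots,x_n$ and choose vectors $e_{ij}=e_{ji}$ spanning $\ell(x_i,x_j)$, independently of $x$. By (I2) they form a basis of $V$. By (I3), any $n$ of the $n+1$ lines $\ell(x,x_i)\subset L_x$ are independent. These lines therefore have nonzero generators $v_i(x)$ with $\sum v_i=0$, unique up to a common factor. Since $v_i\in L_{x_i}$, we can write
$$
v_i=\sum_{j\neq i}a_{ij}e_{ij}.
$$
The relation $\sum v_i=0$ gives $a_{ji}=-a_{ij}$. Property (I3) at the point $x_i$ gives $a_{ij}\neq0$. The space $L_x$ consists of the vectors
\begin{equation}\label{Lx}
\sum_i t_iv_i(x)=\sum_{i<j}a_{ij}(x)(t_i-t_j)e_{ij},\qquad t\in\KK^{n+1}.
\end{equation}

We introduce the logarithmic differentials with respect to $x$,
$$
\theta_{ij}=\theta_{ji}=\frac{d_xa_{ij}}{a_{ij}},
$$
and regard them as points of the affine space $T_x^*M$. The ratios of the $a_{ij}$ determine $L_x$. Hence
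\begin{equation}\label{span}
\mbox{the points $\theta_{ij}$ do not lie in an affine plane.}
\end{equation}

The differences $\theta_{ij}-\theta_{kl}$ do not depend on the choice of the $e_{ij}$ or of the common factor. They are obtained by solving linear systems and differentiating, so they are meromorphic functions of $(x,x_0,\dots,x_n)\in M^{n+2}$. A permutation of the points $x_i$ permutes the indices. This gives a principle that we use repeatedly.

\medskip

\noindent{\bf Symmetry principle.} {\it If at a generic configuration one of the differences vanishes, or two of them are parallel, then this holds identically and for every permutation of the indices.}

\medskip

We fix a generic configuration $(x_*,x_0,\dots,x_n)$ and a small ball $O$ around $x_*$ on which the $a_{ij}$ are analytic and nonzero.

\subsection{A cubic identity}

For $x,y\in O$ put $b_{ij}=b_{ji}=a_{ij}(x)/a_{ij}(y)$. For generic $x,y$ write a generator of $\ell(x,y)$ as
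$$
\sum t_iv_i(x)=\sum s_iv_i(y),\qquad t_0=s_0=0 .
$$
By (I3), $t_1,\dots,t_n$ are nonzero. Formula~(\ref{Lx}) gives $s_i-s_j=b_{ij}(t_i-t_j)$. In particular $s_i=b_{0i}t_i$, and so
\begin{equation}\label{tij}
(b_{ij}-b_{0i})\,t_i=(b_{ij}-b_{0j})\,t_j,\qquad 1\leq i\neq j\leq n .
\end{equation}
We multiply these equations for the pairs $(1,2)$, $(2,3)$, $(3,1)$ and obtain
$$
(b_{12}-b_{01})(b_{23}-b_{02})(b_{31}-b_{03})=(b_{12}-b_{02})(b_{23}-b_{03})(b_{31}-b_{01}).
$$
By continuity this holds for all $x,y\in O$. For $x=y+\tau w$ we have $b_{ij}=1+\tau\theta_{ij}(w)$ to first order in $\tau$. The coefficient of $\tau^3$ gives an identity between products of linear forms in $w$:
\begin{equation}\label{cubic}
(\theta_{12}-\theta_{01})(\theta_{23}-\theta_{02})(\theta_{31}-\theta_{03})
=(\theta_{12}-\theta_{02})(\theta_{23}-\theta_{03})(\theta_{31}-\theta_{01}).
\end{equation}

\begin{lemma}\label{star}
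For distinct $i,j,k,l$ the points $\theta_{ij},\theta_{ik},\theta_{il}$ are distinct and not collinear.
\end{lemma}

\begin{proof}
If $\theta_{ij}=\theta_{ik}$, then by the symmetry principle all the points coincide, contrary to~(\ref{span}).

If the three points are collinear, then for every $i$ all the points $\theta_{ij}$, $j\neq i$, lie on a line $\lambda_i$. The lines $\lambda_0$ and $\lambda_1$ share the point $\theta_{01}$, so they lie in a plane. For $k\geq2$ the line $\lambda_k$ contains two distinct points $\theta_{0k},\theta_{1k}$ of this plane. This again contradicts~(\ref{span}).
\end{proof}

All factors in~(\ref{cubic}) are therefore nonzero. By unique factorization, $\theta_{12}-\theta_{01}$ is parallel to one of the factors on the right. Lemma~\ref{star} excludes the third factor. By the symmetry principle, two cases remain:
\begin{itemize}
\item[(A)] $\theta_{ij}-\theta_{ik}$ is parallel to $\theta_{lj}-\theta_{lk}$ for all distinct $i,j,k,l$;
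\item[(B)] $\theta_{ij},\theta_{ik},\theta_{jk}$ are collinear for all distinct $i,j,k$.
\end{itemize}

\subsection{Case (A)}

The line $\delta_{jk}$ spanned by $\theta_{ij}-\theta_{ik}$ does not depend on $i$. If $\delta_{01}=\delta_{23}$, then by symmetry $\delta_{04}=\delta_{23}$; here we use $n\geq4$. The points $\theta_{20},\theta_{21},\theta_{24}$ would then be collinear, contrary to Lemma~\ref{star}. Hence $\delta_{jk}\neq\delta_{il}$ for distinct indices.

The covector $\theta_{ij}-\theta_{ik}-\theta_{lj}+\theta_{lk}$ lies in both $\delta_{jk}$ and $\delta_{il}$, so it vanishes. The functions $h_{ij}=h_{ji}=a_{ij}(x)/a_{ij}(x_*)$ thus satisfy
$$
h_{ij}h_{kl}=h_{ik}h_{jl}
$$
on $O$. It follows that $h_{ij}h_{ik}/h_{jk}$ does not depend on $j,k$. Let $\xi_i$ be its square root with $\xi_i(x_*)=1$. Then $h_{ij}=\xi_i\xi_j$.

Let $W$ have the basis $w_0,\dots,w_n$ and put $\xi=\sum\xi_iw_i$. We identify $a_{ij}(x_*)e_{ij}$ with $w_i\wedge w_j$; both are skew in $i,j$. Then $v_i=\xi_i\,w_i\wedge\xi$, and we obtain (a).

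\subsection{Case (B)}

We rescale the $e_{0i}$ so that $a_{0i}(x_*)=1$. For distinct $i,j\geq1$ put $u_{ij}=a_{0j}/a_{0i}$. This function has nonzero differential, and (B) says that, after shrinking $O$,
$$
a_{ij}=a_{0i}\,F_{ij}(u_{ij})
$$
with analytic functions $F_{ij}$ of one variable. We write $u_{ij}$ and $\bar u_{ij}$ for the values at $x$ and at $y$. Then
\begin{equation}\label{bratios}
\frac{b_{ij}}{b_{0i}}=\frac{F_{ij}(u_{ij})}{F_{ij}(\bar u_{ij})},\qquad
\frac{b_{0j}}{b_{0i}}=\frac{u_{ij}}{\bar u_{ij}} .
\end{equation}
By Lemma~\ref{star}, neither bracket in~(\ref{tij}) vanishes identically. Therefore
\begin{equation}\label{Rij}
R_{ij}=\frac{t_j}{t_i}=\frac{b_{ij}-b_{0i}}{b_{ij}-b_{0j}}
\end{equation}
is a nonzero meromorphic function on $O\times O$ that depends only on $u_{ij}$ and $\bar u_{ij}$. Write
$$
\frac{dR_{ij}}{R_{ij}}=\alpha_{ij}\frac{du_{ij}}{u_{ij}}+\beta_{ij}\frac{d\bar u_{ij}}{\bar u_{ij}} .
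$$

We have $R_{ij}R_{jk}=R_{ik}$ and $u_{ij}u_{jk}=u_{ik}$. The four variables $u_{ij},u_{jk},\bar u_{ij},\bar u_{jk}$ are independent by Lemma~\ref{star}. Hence $\alpha_{ij}=\alpha_{ik}=\alpha_{jk}$. The functions $\alpha_{ij}$ and $\alpha_{jk}$ depend on disjoint sets of variables, so all the $\alpha_{ij}$ equal one constant $\alpha$. In the same way all the $\beta_{ij}$ equal one constant $\beta$. Thus
$$
R_{ij}=c_{ij}\,u_{ij}^{\alpha}\,\bar u_{ij}^{\beta},\qquad c_{ij}=c_j/c_i,
$$
with nonzero constants $c_i$. Exchanging $x$ and $y$ inverts all the $b_{ij}$, and so multiplies~(\ref{Rij}) by $u_{ij}/\bar u_{ij}$. This gives $\beta=\alpha+1$.

We now omit the indices $ij$. Equations~(\ref{bratios}) and~(\ref{Rij}) yield
\begin{equation}\label{functional}
\frac{F(u)}{F(\bar u)}=\frac{1-P}{1-R},\qquad
P=c\,u^{\alpha+1}\bar u^{\alpha},\qquad R=c\,u^{\alpha}\bar u^{\alpha+1}.
\end{equation}
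The operator $u\bar u\,\partial^2/\partial u\,\partial\bar u$ annihilates the logarithm of the left-hand side. Applying it to the logarithm of the right-hand side and clearing denominators, we get
$$
\alpha(\alpha+1)(P-R)(1-PR)=0 .
$$
Since $P\not\equiv R$, there are three possibilities.
\begin{itemize}
\item $\alpha(\alpha+1)\neq0$. Then $PR\equiv1$ and $F(u)/F(\bar u)=-P$. Setting $u=\bar u=1$ gives $c_{ij}=-1$ for all pairs. This contradicts $c_{12}c_{23}=c_{13}$.
\item $\alpha=-1$. Then the ratios $t_j/t_i$, and with them the line $\ell(x,y)$, do not depend on $y$. This contradicts (I3).
\item $\alpha=0$. Then by~(\ref{functional}) the function $F(u)$ is a constant multiple of $1-cu$.
\end{itemize}

Only the last possibility occurs. Put $\xi_0=0$ and $\xi_i=c_ia_{0i}$ for $i\geq1$. Then
$$
a_{ij}=\kappa_{ij}(\xi_i-\xi_j),\qquad 0\leq i<j\leq n,
$$
with nonzero constants $\kappa_{ij}$. Let $W=\KK^{n+1}/\KK(1,\dots,1)$. The squares $(t_i-t_j)^2$ form a basis of the quadratic forms on $W$. Hence
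$$
s\cdot t\mapsto\sum_{i<j}\kappa_{ij}(s_i-s_j)(t_i-t_j)e_{ij}
$$
defines an isomorphism $S^2W\to V$. By~(\ref{Lx}) it maps $\xi(x)\cdot W$ onto $L_x$. We obtain (b), and Theorem~\ref{incident} is proved. \hfill$\Box$

\section{Classification of maximally mobile algebras}\label{classification}

Let $\g$ be maximally mobile and $n\geq4$. By Lemmas~\ref{bound} and~\ref{rank}, Theorem~\ref{incident} applies with $V=\g^*$ on any ball where $\g$ is transitive. Put $\eps=-1$ in case (a) and $\eps=1$ in case (b). We write $uv$ for the product $u\wedge v$ or $u\cdot v$, respectively.

By duality, $\g$ is identified with a space of bilinear forms on $W$. In matrix notation,
\begin{equation}\label{forms}
\g=\{B:\ B^T=\eps B\},\qquad \g_x=\{B\in\g:\ B\xi(x)=0\}.
\end{equation}

After passing to a smaller $O$, the points $[\xi(x)]$ fill a connected submanifold $\Sigma\subset\PP(W)$ of dimension at least $n-1$. The line $\ell(x,y)$ is spanned by $\xi(x)\xi(y)$. By (I2), no open piece of $\Sigma$ lies in a hyperplane. Thus either $\Sigma$ is open in $\PP(W)$, or we are in case (a) and $\Sigma$ is a nonlinear hypersurface. It remains to find the Lie bracket on the space~(\ref{forms}).

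\subsection{The Lie bracket}

We need two classical facts about a complex vector space $W$.
\begin{itemize}
\item If $\dim W\geq5$, every linear automorphism of $\Lambda^2W$ that preserves the cone of products $u\wedge v$ is induced by an element of $GL(W)$; see \cite{Chow} or \cite[Theorem~10.19]{Harris}.
\item If $\dim W\geq3$, the same is true for $S^2W$ and the cone of products $u\cdot v$. Indeed, the singular locus of this cone is the cone over the Veronese variety, whose automorphisms come from $PGL(W)$.
\end{itemize}

\begin{lemma}\label{rho}
There is a linear map $\rho:\g\to\mathfrak{gl}(W)$ such that
\begin{equation}\label{bracket0}
[B,B']=\rho(B)^TB'+B'\rho(B),
\end{equation}
and such that $x\mapsto[\xi(x)]$ takes the flow of $B$ to the flow $\exp\tau\rho(B)$ on $\PP(W)$.
\end{lemma}

\begin{proof}
Let $\phi_\tau$ be the flow of the vector field $B$, and let $A$ be the operator on $\g^*$ dual to $\mbox{ad}\,B$. Since $\g_{\phi_\tau x}=\exp(-\tau\,\mbox{ad}\,B)\,\g_x$, we have
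\begin{equation}\label{equiv}
e^{\tau A}L_x=L_{\phi_\tau x},\qquad e^{\tau A}\ell(x,y)=\ell(\phi_\tau x,\phi_\tau y).
\end{equation}

The secant lines of any open piece of $\Sigma$ contain an open set of lines of $\PP(W)$. This is clear if $\Sigma$ is open. If $\Sigma$ is a nonlinear hypersurface, the line through two generic points of $\Sigma$ is transversal to $\Sigma$ at both, and all nearby lines are again secants.

The lines $\ell(x,y)$ are therefore Zariski dense in the complexified cone of products $uv$. By~(\ref{equiv}), the operators $e^{\tau A}$ preserve this cone. By the facts recalled above,
$$
A(uv)=(\rho u)\,v+u\,(\rho v)
$$
for some complex matrix $\rho=\rho(B)$. This matrix is determined by $A$. It therefore depends linearly on $B$ and is real if $\KK=\RR$. Evaluating both sides on $B'$ gives~(\ref{bracket0}). The last assertion follows from~(\ref{equiv}), because $L_x$ determines $[\xi(x)]$.
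\end{proof}

\begin{lemma}\label{scalar}
For every $B\in\g$ the operator $\rho(B)$ acts as a scalar on $\ker B$.
\end{lemma}

\begin{proof}
It suffices to show that
\begin{equation}\label{eigen}
Bw=0\quad\mbox{implies}\quad\rho(B)w\in\KK w .
\end{equation}
For $[w]\in\Sigma$ this follows from~(\ref{forms}) and Lemma~\ref{rho}. The pairs $([w],B)$ with $Bw=0$ form a vector bundle over $\PP(W)$, and so a connected manifold. If $\Sigma$ is open, (\ref{eigen}) follows by analytic continuation.

Now let $\Sigma$ be a nonlinear hypersurface in $\PP(W)=\PP^n$, so that the forms are skew. Choose a point of $\Sigma$ and a tangent vector there on which the second fundamental form is nonzero. Since $n-2\geq2$, there is a projective subspace $\Pi$ of codimension two that passes through this point, contains this tangent direction and is transversal to $\Sigma$. Near the point, $\Sigma\cap\Pi$ is a connected nonlinear hypersurface of $\Pi$, so it spans $\Pi$. The same holds for all nearby subspaces $\Pi$.

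Let $B$ be a skew form of rank two whose kernel corresponds to such a $\Pi$. The points of this connected hypersurface are eigenvectors of $\rho(B)$. The eigenvalue is continuous and can take only finitely many values, so it is constant. Hence $\rho(B)$ is scalar on $\ker B$. By analytic continuation over the Grassmannian, this holds for all forms of rank two. Finally, a skew form with $Bw=0$ is a sum of forms of rank two that vanish on $w$. This proves~(\ref{eigen}).
\end{proof}

\begin{lemma}\label{Q}
There is a matrix $Q$ with $Q^T=-\eps Q$ such that $\rho(B)=QB$ and
\begin{equation}\label{bracket}
[B,B']=B'QB-BQB' .
\end{equation}
Moreover, $\mbox{\rm Im}\,Q+\KK\xi(x)=W$ for all $x\in O$.
\end{lemma}

\begin{proof}
Let $w_i$ be the standard basis of $W$, let $E_{ij}$ be the matrix units, and put $B_{ij}=E_{ij}+\eps E_{ji}$ for $i\neq j$. By Lemma~\ref{scalar}, $\rho(B_{ij})$ acts as one scalar $\lambda_{ij}$ on all $w_l$ with $l\neq i,j$. Put
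$$
q_{ij}=(\rho(B_{ij})-\lambda_{ij})\,w_j .
$$
Given distinct $i,j,k$, there is a fourth index $l$, since $\dim W\geq4$. The kernel of $B_{ij}+B_{ik}$ contains $w_l$ and $w_j-w_k$. So $\rho(B_{ij}+B_{ik})$ acts on $w_j-w_k$ as $\lambda_{ij}+\lambda_{ik}$, which means that $q_{ij}=q_{ik}$.

We can therefore define $Q$ by $Qw_i=q_{ij}$. The operator $\sigma(B)=\rho(B)-QB$ is again scalar on $\ker B$. By construction $\sigma(B_{ij})$ acts as $\lambda_{ij}$ on all $w_l$ with $l\neq i$. Since $B_{ji}=\eps B_{ij}$, it does so on $w_i$ too. Thus $\sigma(B_{ij})$ is a scalar operator.

For $\eps=1$ we must also consider the forms $E_{ii}$. We have $\sigma(E_{ii})=\mu_i+z_iw_i^T$ with a scalar $\mu_i$ and a vector $z_i$. The kernel of $E_{ii}+E_{jj}\pm B_{ij}$ contains $w_i\mp w_j$ and all $w_l$ with $l\neq i,j$. This gives $z_i\mp z_j=0$ for both signs, so $z_i=0$.

In both cases we have shown that $\rho(B)=QB+\lambda(B)$ with a linear function $\lambda$. By~(\ref{bracket0}), the identity $[B,B]=0$ reads
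$$
BTB+2\lambda(B)B=0,\qquad T=Q+\eps Q^T .
$$
Let $B$ vanish outside a principal $4\times4$ block, and let this block $B_0$ be invertible. The corresponding block of $T$ equals $-2\lambda(B)B_0^{-1}$. Two nonproportional choices of $B_0$ show that this block is zero. Hence $T=0$ and $\lambda=0$, which gives~(\ref{bracket}).

The subspace $\mbox{Im}\,Q+\KK\xi(x)$ is invariant under all $\rho(B)$. By transitivity and Lemma~\ref{rho}, its projectivization contains an open piece of $\Sigma$. So it equals $W$.
\end{proof}

Thus $Q$ has corank $0$ or $1$. In each case we now exhibit a transitive algebra of vector fields with the bracket~(\ref{bracket}) and the isotropy algebra~(\ref{forms}). It is then locally equivalent to $\g$. The signatures $(p,q)$ below refer to $\KK=\RR$ and are to be ignored for $\KK=\CC$.

\subsection{Invertible $Q$}

We assign to $B$ the linear vector field $(QBw)\cdot\partial_w$ on $W$. By~(\ref{bracket}), this is an isomorphism of $\g$ onto the Lie algebra of the nondegenerate form $w^TQ^{-1}w'$. It takes $\g_x$ to the stabilizer of the vector $\xi(x)$. So $\g$ is equivalent to the action on the orbit of this vector.

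In case (a) the form is a scalar product $\langle\ ,\ \rangle$ on $\KK^{n+1}$. Rescaling $\xi(x)$, and changing the sign of the form if necessary, we make $\langle\xi(x),\xi(x)\rangle$ equal to $1$ or $0$. This gives two types.

\medskip

$\mbox{\bf S}_{p,q}$: The algebra $\so(p,q)$, $p+q=n+1$, $p\geq1$, acts on the space of constant curvature $\langle x,x\rangle=1$. The invariant is
\begin{equation}\label{fS}
f_0=\langle x,y\rangle .
\end{equation}

$\mbox{\bf C}_{p,q}$: The algebra $\so(p,q)$, $p+q=n+1$, $p\geq q\geq1$, acts on the null cone $\langle x,x\rangle=0$, $x\neq0$. The invariant is again~(\ref{fS}).

\medskip

In case (b) the form is a symplectic form $\omega$, and $n$ is even.

\medskip

$\mbox{\bf Sp}_{n}$: The algebra $\spl(n)$ of $\omega$ acts on $\KK^n\setminus\{0\}$. The invariant is
\begin{equation}
f_0=\omega(x,y).
\end{equation}

\subsection{$Q$ of corank one}

We take a basis of $\mbox{Im}\,Q$ and complete it by $\xi(x)$. Then
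$$
Q=\left(\begin{array}{cc}Q_0&0\\0&0\end{array}\right),\qquad
B=\left(\begin{array}{cc}B_0&b\\ \eps b^T&c\end{array}\right),
$$
where $Q_0$ is invertible and $c=0$ in case (a). The isotropy algebra is given by $b=0$, $c=0$. By~(\ref{bracket}), the components of $[B,B']$ are
\begin{equation}\label{components}
B_0'Q_0B_0-B_0Q_0B_0',\qquad B_0'Q_0b-B_0Q_0b',\qquad \eps\,(b'^TQ_0b-b^TQ_0b').
\end{equation}

$\mbox{\bf E}_{p,q}$: In case (a) the fields $Q_0(B_0z+b)\cdot\partial_z$ on $\KK^n$ have the commutators~(\ref{components}) and the required isotropy algebra at $z=0$. They are the motions of the flat space with scalar product $\langle z,z'\rangle=z^TQ_0^{-1}z'$. Up to sign, its signature is $(p,q)$ with $p+q=n$, $p\geq q\geq0$. The invariant is
\begin{equation}
f_0=\langle x-y,x-y\rangle .
\end{equation}

$\mbox{\bf H}_{n}$: In case (b) the matrix $Q_0$ is skew, so $n$ is odd. The fields
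$$
Q_0(B_0z+b)\cdot\partial_z-(b^Tz+c)\,\partial_t,\qquad (z,t)\in\KK^{n-1}\times\KK,
$$
have the commutators~(\ref{components}) and the required isotropy algebra at the origin. Put $\omega(z,z')=z^TQ_0^{-1}z'$. The prolonged field takes $\omega(z,z')$ to $b^T(z-z')$ and $t-t'$ to $-b^T(z-z')$. So the invariant of the points $x=(z,t)$, $y=(z',t')$ is
\begin{equation}
f_0=\omega(z,z')+t-t' .
\end{equation}

\subsection{The list of algebras}

The preceding analysis gives our first main result.

\begin{theorem}\label{main1}
Let $n\geq4$ and let $\g$ be a maximally mobile Lie algebra of analytic vector fields on $M$. Near every point of an open dense subset of $M$, it is equivalent to one of the algebras
$$
\mbox{\bf E}_{p,q},\qquad \mbox{\bf S}_{p,q},\qquad \mbox{\bf C}_{p,q},\qquad
\mbox{\bf Sp}_{n}\ \ (n\mbox{ even}),\qquad \mbox{\bf H}_{n}\ \ (n\mbox{ odd}).
$$
These algebras are maximally mobile and pairwise inequivalent. For each $n$ there are exactly $2n+3$ of them over $\RR$ and four over $\CC$.
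\end{theorem}

\begin{proof}
We have shown that every nonempty open subset of $M$ contains a nonempty open set on which $\g$ has one of these forms. This proves the first assertion.

Each listed algebra has dimension $N$. For fixed $y$, the covector $d_2f_0(x,y)$ is the restriction to $T_yM$ of $\langle x,\cdot\rangle$, $\omega(x,\cdot)$, $2\langle y-x,\cdot\rangle$ or $\omega(z,dz')-dt'$. These covectors span $T_y^*M$ as $x$ runs over any open subset of the model. For $\mbox{\bf S}$ and $\mbox{\bf C}$ this is because an open piece of the quadric spans $\KK^{n+1}$. So $f_0$ is nondegenerate.

The pairs $(\g,\g_x)$ are shown in Table~1. The algebra $\g$ is simple exactly for the types $\mbox{\bf S}$, $\mbox{\bf C}$, $\mbox{\bf Sp}$. Among these, $\g_x$ is semisimple only for $\mbox{\bf S}$ and has a nonzero center only for $\mbox{\bf Sp}$. The algebra $\g$ has a nonzero center for $\mbox{\bf H}$ but not for $\mbox{\bf E}$. This separates the five types.

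The Killing form of $\so(p,q)$ has $pq$ positive squares. This determines the signature for $\mbox{\bf E}$ and $\mbox{\bf C}$. For $\mbox{\bf S}$, the algebras $\g$ and $\g_x$ determine $pq$ and $(p-1)q$, and hence $q$. The number of real classes is therefore
$$
\left(\left\lfloor\frac n2\right\rfloor+1\right)+(n+1)+\left\lfloor\frac{n+1}2\right\rfloor+1=2n+3 .
$$
Over $\CC$ there is one class for each of the four types that occur for a given $n$.
\end{proof}

\begin{remark}
The restriction $n\geq4$ is necessary. In coordinates $(u,v,t)$, Lie's three-dimensional list~\cite{LieEngel} contains the invariants
$$
t+t'-\ln|u-u'|-c\ln|v-v'|,\qquad c\neq0,
$$
with the six motions
$$
\partial_u,\quad 2u\partial_u+\partial_t,\quad u^2\partial_u+u\partial_t,\qquad
\partial_v,\quad 2v\partial_v+c\,\partial_t,\quad v^2\partial_v+cv\,\partial_t .
$$
The nonzero eigenvalues of the linear isotropy have ratio $-c$, so the parameter cannot be removed.
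\end{remark}

\section{Phenomenologically symmetric geometries}\label{metric}

We now turn to smooth metric functions $f$, for which no group is given in advance.

\subsection{Construction of the motions}

The following lemma is essentially due to Mikhailichenko~\cite{Mikh84}. We include a proof for the definitions of Section~\ref{formulation}.

\begin{lemma}\label{motions}
Let $f$ be a metric function.
\begin{itemize}
\item[\rm(i)] On any nonempty open set $U$ the smooth motions of $f$ form a Lie algebra of dimension at most $N$. A motion that vanishes on a nonempty open subset of $U$ is zero. If the dimension is $N$, the algebra is transitive at some point.
\item[\rm(ii)] If $f$ is phenomenologically symmetric, every nonempty open set contains an open set $U$ on which the dimension is $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $(x_1,\dots,x_n)$ {\it regular} if, for each $j$, the covectors $d_2f(x_i,x_j)$, $i<j$, are defined and independent. Regular tuples form an open dense set. For such a tuple let $\mathcal P$ be the space of all $w=(w_1,\dots,w_n)$, $w_i\in T_{x_i}M$, annihilated by the differentials $df(x_i,x_j)$, $i<j$. Choosing $w_1,w_2,\dots$ in turn, we see that $w_1$ is arbitrary and that $\dim\mathcal P=n+(n-1)+\dots+1=N$.

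(i) By~(\ref{invariance}), a motion that vanishes at $x_1,\dots,x_n$ vanishes at every $y\in U$ satisfying~(\ref{nondeg}). So a motion that vanishes on an open subset vanishes on a dense subset of $U$, and is zero.

Now choose a regular tuple in $U$ for which~(\ref{nondeg}) holds at some $y\in U$, and hence on an open set of points $y$. Evaluation at this tuple embeds the motions into $\mathcal P$. If their dimension is $N$, the embedding is onto, and the algebra is transitive at $x_1$.

(ii) Choose a regular tuple and a point $y$ of the given open set satisfying~(\ref{nondeg}). These conditions persist for all $y$ in a small open set $U$ and under small changes of the $x_i$. Move the $x_i$ slightly so that, for each $i$, the covectors $d_1f(x_i,y)$, $y\in U$, span $T^*_{x_i}M$. For $w\in\mathcal P$ define a smooth field $X_w$ on $U$ by
$$
d_1f(x_i,y)\,w_i+d_2f(x_i,y)\,X_w(y)=0,\qquad i=1,\dots,n .
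$$
By the choice of the $x_i$, the linear map $w\mapsto X_w$ is injective.

Let $(y,y')\in D\cap(U\times U)$ and consider the configuration $(x_1,\dots,x_n,y,y')$. The differentials of its distances other than $f(y,y')$ are independent, since their matrix is block triangular with diagonal blocks of full row rank. By phenomenological symmetry, $df(y,y')$ is a linear combination of them. They all annihilate $(w,X_w(y),X_w(y'))$, and so does $df(y,y')$. Hence every $X_w$ is a motion.
\end{proof}

\subsection{The list of metric functions}

\begin{theorem}\label{main2}
Let $f$ be a phenomenologically symmetric metric function on a smooth manifold $M$ of dimension $n\geq4$. Every point of an open dense subset of $M$ has a neighborhood $U$ diffeomorphic to an open subset of one of the $2n+3$ real models of Table~1, in such a way that
$$
f=\psi(f_0),\qquad\psi'\neq0,
$$
near every pair in an open dense subset of $U\times U$. The same conclusion holds for any metric function whose motions form an algebra of dimension $N$. Conversely, the functions $f_0$ are phenomenologically symmetric and pairwise inequivalent.
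\end{theorem}

\begin{proof}
Under either hypothesis, Lemma~\ref{motions} shows that every nonempty open set contains a point near which the motions form a transitive algebra of dimension $N$. In suitable coordinates this algebra is analytic, and $f$ is a nondegenerate invariant of it. By Theorem~\ref{main1}, on a smaller open set $U$ it is one of the listed algebras.

Since $r_2=2n-1$, the generic orbits in $U\times U$ are hypersurfaces. Locally they are the level sets of $f_0$, so $f=\psi(f_0)$ near a generic pair in $D$. The nondegeneracy of $f$ gives $\psi'\neq0$ on an open dense set of pairs.

Conversely, each $f_0$ is analytic, symmetric or skew, and nondegenerate on every open set. So it is a metric function. The number of independent invariants of $n+2$ points is
$$
n(n+2)-N=\frac{(n+1)(n+2)}{2}-1 .
$$
Hence the differentials of the functions~(\ref{distances}) are dependent at generic configurations, and by continuity everywhere.

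By Lemma~\ref{motions}(i), the listed algebra is the full algebra of motions of $f_0$ on any open set. A change of scale does not change the motions. So Theorem~\ref{main1} shows that the models are inequivalent.
\end{proof}

\subsection{The relations among the distances}

The theorem also identifies the relations that can occur. Let $F$ be the $(n+2)\times(n+2)$ matrix with entries $f_0(x_i,x_j)$, and let $\mathbf 1$ be the column of ones. Then
$$
\det F=0\quad\mbox{for }\mbox{\bf S}_{p,q}\mbox{ and }\mbox{\bf C}_{p,q},\qquad\qquad
\mbox{Pf}\,F=0\quad\mbox{for }\mbox{\bf Sp}_n,
$$
$$
\det\left(\begin{array}{cc}0&\mathbf 1^T\\ \mathbf 1&F\end{array}\right)=0\quad\mbox{for }\mbox{\bf E}_{p,q},\qquad\qquad
\mbox{Pf}\left(\begin{array}{cc}0&\mathbf 1^T\\ -\mathbf 1&F\end{array}\right)=0\quad\mbox{for }\mbox{\bf H}_n .
$$
In the first line, $F$ is a Gram matrix of linearly dependent vectors. The third formula is the Cayley--Menger relation. The last matrix is the Gram matrix of the $n+3$ vectors $(0,1,0)$ and $(z_i,t_i,1)$ in the space $\KK^{n+1}$ with coordinates $(z,t,s)$ and skew form $\omega(z,z')+ts'-st'$.

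\section{Conclusions}\label{conclusions}

We have classified the geometries of maximal mobility in all dimensions $n\geq4$, both as Lie algebras of vector fields (Theorem~\ref{main1}) and as smooth metric functions (Theorem~\ref{main2}). Together with the known results for $n\leq3$, this solves Lie's problem in every dimension.

For $n\geq4$ the existence of one relation among the distances of $n+2$ points has strong consequences. In suitable coordinates and scale, the distance is given by a quadratic expression, it is symmetric or skew-symmetric, and the relation is the vanishing of a determinant or a Pfaffian. No continuous parameters occur.

As in Lie's work, the results are local and concern points in general position. We have not studied global forms of the models, algebras of motions of dimension smaller than $N$, or metric functions with several components.

\section*{Appendix}

\begin{center}
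{\bf Table~1. Real geometries of maximal mobility, $n\geq4$}
\end{center}

The scalar product $\langle\ ,\ \rangle$ has signature $(p,q)$, and $\omega$ is a symplectic form. We write $\spl(k)$ for the symplectic algebra of $\RR^k$ and $\mathfrak h_k$ for the Heisenberg algebra of dimension $k$. The complex list is obtained by forgetting the signatures.

{\footnotesize
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|l|c|c|c|}
\hline
\mbox{Case}&\mbox{Space}&f_0&\g&\g_x\\
\hline
\mbox{\bf E}_{p,q}&\RR^n&\langle x-y,x-y\rangle&\so(p,q)\ltimes\RR^n&\so(p,q)\\
&p+q=n,\ p\geq q\geq0&&&\\
\hline
\mbox{\bf S}_{p,q}&\langle x,x\rangle=1\mbox{ in }\RR^{n+1}&\langle x,y\rangle&\so(p,q)&\so(p-1,q)\\
&p+q=n+1,\ p\geq1&&&\\
\hline
\mbox{\bf C}_{p,q}&\langle x,x\rangle=0\mbox{ in }\RR^{n+1}\setminus\{0\}&\langle x,y\rangle&\so(p,q)&\so(p-1,q-1)\ltimes\RR^{n-1}\\
&p+q=n+1,\ p\geq q\geq1&&&\\
\hline
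\mbox{\bf Sp}_n&\RR^n\setminus\{0\},\ n\mbox{ even}&\omega(x,y)&\spl(n)&\spl(n-2)\ltimes\mathfrak h_{n-1}\\
\hline
\mbox{\bf H}_n&\RR^{n-1}\times\RR,\ n\mbox{ odd}&\omega(z,z')+t-t'&\spl(n-1)\ltimes\mathfrak h_n&\spl(n-1)\\
\hline
\end{array}
$$
}

\end{document}
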